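\documentclass[pra,twocolumn,10pt]{revtex4}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Non-Markovianity of many qubits in independent reservoirs from the population of one qubit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the trace-distance non-Markovianity of $N$ qubits in independent identical reservoirs, maximized over all initial pairs, up to a relative error that vanishes as $N$ grows. The spectral density is arbitrary, provided that the excited-state amplitude vanishes between revivals. For bosonic reservoirs at zero temperature the result is $\sum_n\sqrt{1-(1-\cP_n)^N}$, with relative error at most $3\ln N/N$, where $\cP_n$ are the revival heights of the population of one qubit. For generalized amplitude damping, one product pair is asymptotically optimal, uniformly in the damping and in the reservoir polarization. A resonant Lorentzian spectrum gives a logarithmic growth in $N$ with an explicit periodic correction. For each fixed $N\geq2$ we also solve the zero-temperature optimization through third order in the revival amplitude, and find that the optimum requires entanglement.
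\end{abstract}

\maketitle

A quantum system in contact with a structured environment can recover part of the information that it has lost \cite{book}. Such memory effects are absent from the Markovian description, and several ways of quantifying them are now in use \cite{reviews}. They are well understood for one qubit. Quantum information is processed in registers of many qubits, however, and there the quantifiers are hard to evaluate even when the dynamics is exactly solvable.

We use the measure of Breuer, Laine and Piilo \cite{BLP}, which is built on the trace distance $\cD(\rho_1,\rho_2)=\frac12\|\rho_1-\rho_2\|_1$. It is the largest total increase of this distance that a pair of initial states can undergo,
\begin{equation}
\cN=\sup_{\rho_{1,2}(0)}\int_{\partial_t\cD>0}\partial_t\cD\big(\rho_1(t),\rho_2(t)\big)\,dt .
\label{BLP}
\end{equation}
Xu, Yang and Feng \cite{XYF} carried out this optimization for a qubit in a bosonic vacuum, assuming that the excited-state population drops to zero between revivals. They obtained $\cN=\sum_n\sqrt{\cP_n}$, where $\cP_n$ is the height of the $n$th revival. For two qubits they gave only the lower bound supplied by the pair $|{++}\rangle,|{--}\rangle$, where $|\pm\rangle=(|g\rangle\pm|e\rangle)/\sqrt2$.

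Optimal pairs were later shown to be orthogonal \cite{Wissmann}. The one-qubit problem has been treated for more general reservoirs \cite{He,Consiglio}, and its solution for a quadratic fermionic reservoir does not depend on the reservoir state \cite{Consiglio}. Two qubits in independent reservoirs have been studied numerically \cite{numerics}. At a single time, the optimization amounts to finding the best code for one classical bit. This problem is NP-hard for general channels, although it has a convergent hierarchy of semidefinite bounds \cite{Delsol}. Explicit codes exist for two uses of amplitude damping \cite{Chapman}. Entangled code words are known to help for some other channels \cite{BFS}, so they cannot be left out of Eq.~(\ref{BLP}).

In this work we extend the population formula of Ref.~\cite{XYF} to every number of qubits, with an error bound that covers all entangled pairs (Theorem~1). We then prove that a single product pair is asymptotically optimal for every reservoir polarization (Theorem~2), and evaluate the measure for a Lorentzian spectrum up to a vanishing additive error (Theorem~3). Finally, we determine the leading advantage of entangled pairs at fixed $N$ (Theorem~4), and show that the two-qubit bound of Ref.~\cite{XYF} is not tight at any Lorentzian coupling with revivals.

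Let each qubit, with levels $|g\rangle$ and $|e\rangle$, have its own reservoir and the Hamiltonian ($\hbar=1$)
\begin{equation}
H=\omega_0\sigma^+\sigma^-+\sum_l\omega_la_l^\dagger a_l+\sum_l\big(g_l\sigma^+a_l+\mathrm{H.c.}\big),
\end{equation}
with $\sigma^-=|g\rangle\langle e|$. For a reservoir in the vacuum, the dynamics is fixed by the survival amplitude $b(t)$ of the excited state \cite{book}. Its phase is a rotation that does not affect trace distances, so we write $b=|b(t)|$. Let $\sigma^1,\sigma^2,\sigma^3$ be the Pauli operators, with $\sigma^3|e\rangle=|e\rangle$. The Bloch vector transforms as
\begin{equation}
\Lambda_b:(r_1,r_2,r_3)\mapsto(br_1,\,br_2,\,b^2r_3+z),
\label{map}
\end{equation}
where $z=(1-b^2)\zeta$ and $\zeta=-1$.

We allow any constant polarization $\zeta\in[-1,1]$, which gives generalized amplitude damping. This is the exact dynamics of a fermionic level coupled to modes that all have occupation $(1+\zeta)/2$. It is realized by a spin at the end of an XX chain whose other spins are independent and have polarization $\zeta$ (see Ref.~\cite{Consiglio}). The value $\zeta=0$ corresponds to infinite temperature.

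As in Ref.~\cite{XYF}, we assume that all local minima of $|b(t)|$ are zero, and we call its successive revival heights $b_1,b_2,\ldots$. Since $\Lambda_b\Lambda_{b'}=\Lambda_{bb'}$, the trace distance of any pair is a nondecreasing function of $b$. It vanishes at $b=0$. For $N$ qubits, Eq.~(\ref{BLP}) therefore reads
\begin{equation}
\cN_N=\sup_{\rho_1,\rho_2}\sum_n\cD\big(\Lambda_{b_n}^{\otimes N}\rho_1,\Lambda_{b_n}^{\otimes N}\rho_2\big).
\label{NN}
\end{equation}
Let $\cD_N^{\max}(b)$ be the largest trace distance between two outputs of $\Lambda_b^{\otimes N}$, and let $\cD_N^{\pm}(b)$ be the distance obtained from the inputs $|+\rangle^{\otimes N}$ and $|-\rangle^{\otimes N}$. Then
\begin{equation}
\sum_n\cD_N^{\pm}(b_n)\leq\cN_N\leq\sum_n\cD_N^{\max}(b_n).
\label{sandwich}
\end{equation}
We shall use the notation
\begin{equation*}
U_N=\sqrt{1-(1-b^2)^N},\quad R=\sqrt{b^2+z^2},\quad x=Nb^2 .
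\end{equation*}
The states $\rho_\pm=\Lambda_b(|\pm\rangle\langle\pm|)$ have Bloch vectors $(\pm b,0,z)$, of length $R$.

Theorem 1: \textit{For all $N$, $b$ and $\zeta$,}
\begin{equation}
R^3\,U_N\leq\cD_N^{\pm}(b)\leq\cD_N^{\max}(b)\leq U_N .
\label{T1}
\end{equation}

Proof: We begin with the upper bound. The map (\ref{map}) is a mixture of its versions with $\zeta=\pm1$, which are unitarily equivalent. By convexity it suffices to take $\zeta=-1$ and pure inputs $\psi,\phi$. Put $c=\sqrt{1-b^2}$. The dilation $|g\rangle\mapsto|g,0\rangle$, $|e\rangle\mapsto b|e,0\rangle+c|g,1\rangle$ shows that the channel to the environment is $\Lambda_c$. By Uhlmann's theorem, the fidelity $F=\|\sqrt{\rho_1}\sqrt{\rho_2}\|_1$ of the two outputs is
\begin{equation}
F=\big\|\Lambda_c^{\otimes N}(|\psi\rangle\langle\phi|)\big\|_1 .
\end{equation}
We show by induction that this norm is at least $c^N$, the case $N=0$ being trivial.

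Choose an equatorial axis perpendicular to the difference between the Bloch vectors of the first qubit in $\psi$ and in $\phi$. Decompose both states in the eigenbasis of that axis. Their components $\psi_\pm,\phi_\pm$ then satisfy $\|\psi_\pm\|^2=\|\phi_\pm\|^2=:p_\pm$. Set $X_\pm=\Lambda_c^{\otimes(N-1)}(|\psi_\pm\rangle\langle\phi_\pm|)$. In the same basis, the diagonal blocks of $\Lambda_c^{\otimes N}(|\psi\rangle\langle\phi|)$ are $\frac{1\pm c}{2}X_++\frac{1\mp c}{2}X_-$. Discarding the other blocks cannot increase the trace norm. The triangle inequality and the induction hypothesis give
\begin{equation*}
F\geq c\big(\|X_+\|_1+\|X_-\|_1\big)\geq c^N(p_++p_-)=c^N .
\end{equation*}
The inequality $\cD\leq\sqrt{1-F^2}$ \cite{FvdG} yields the upper bound.

For the lower bound take $b>0$ and decompose $\rho_\pm^{\otimes N}$ according to the total spin $j$ \cite{CEM}. The weights $p_j$ are the same for both signs, and the multiplicity spaces are maximally mixed. The spin-$j$ states $\tau_j^\pm$ have eigenvalues
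\begin{equation}
w_m\propto\mu^m,\quad m=0,\ldots,2j,\quad\mu=\frac{1-R}{1+R}.
\label{spin}
\end{equation}
Their eigenvectors $|m,\pm\rangle$ have spin $j-m$ along $(\pm b,0,z)$. These two directions enclose an angle $2\theta$ with $\sin\theta=b/R$. Thus $|\langle0,+|0,-\rangle|^2=\cos^{4j}\theta\leq(1-b^2)^{2j}$.

A traceless Hermitian operator obeys $\|X\|_1^2\geq2\tr X^2$. For $j>0$ we therefore have
\begin{align*}
\cD(\tau_j^+,\tau_j^-)^2&\geq\frac12\sum_{m,m'}(w_m-w_{m'})^2|\langle m,+|m',-\rangle|^2\\
&\geq(w_0-w_1)^2\,U_{2j}^2 ,
\end{align*}
where we kept the terms with $m=0$ or $m'=0$. Here $w_0-w_1\geq(1-\mu)^2\geq R^2$. Since $U_k$ is concave in $k$ and $U_0=0$, we also have $U_{2j}\geq(2j/N)U_N$. Finally, $\sum_jp_j\,j\geq NR/2$, because $NR/2$ is the mean spin along the Bloch vector. Summing over $j$ gives $\cD_N^\pm\geq R^3U_N$. $\blacksquare$

Two further bounds follow from measuring $\sigma^1$ on each qubit:
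\begin{equation}
\cD_N^\pm\geq1-e^{-x/2},\qquad\cD_N^\pm\geq\tfrac13\min\{1,\sqrt x\}.
\label{elem}
\end{equation}
The two distributions of outcomes have fidelity $(1-b^2)^{N/2}$. Since $\cD\geq1-F$, this gives the first bound, and also the second for $x\geq1$. For $x\leq1$, let $S$ be the sum of the outcomes and $s=N^{-1/2}$. The mean of $\sin(sS)$ is $\pm\operatorname{Im}(\cos s+ib\sin s)^N$. This power has modulus at least $\cos^Ns\geq1/2$. Its argument $N\arctan(b\tan s)$ lies between $\sqrt x$ and $\tan1<\pi/2$. Hence $\cD_N^\pm\geq\frac12\sin\sqrt x\geq\sqrt x/3$.

For the bosonic vacuum, $\cP_n=b_n^2$ is the population at the $n$th revival of a qubit prepared in $|e\rangle$. We obtain, for every $N$,
\begin{gather}
\Big(1-\frac{3\ln N}{N}\Big)\mathcal S_N\leq\cN_N\leq\mathcal S_N,\notag\\
\mathcal S_N=\sum_n\sqrt{1-(1-\cP_n)^N}.
\label{pop}
\end{gather}
Indeed, $R^2=1-b^2+b^4$ in this case. Let $N\geq2$. If $x\leq2\ln N$, then $R^3\geq1-3\ln N/N$. Otherwise Eq.~(\ref{elem}) gives $\cD_N^\pm\geq1-1/N$. For $N=1$ we have $\cD_1^\pm=b$, and Eq.~(\ref{pop}) is the formula of Ref.~\cite{XYF}.

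When $|\zeta|<1$, the two sides of Eq.~(\ref{T1}) stay apart, and we shall see that $U_N$ is not the correct limit. A different argument shows that the product pair remains asymptotically optimal.

Theorem 2: \textit{There is an absolute constant $C$ such that, for all $N\geq3$, $b\in[0,1]$ and $\zeta\in[-1,1]$,}
\begin{equation}
\cD_N^{\max}(b)\leq\Big(1+C\,\frac{\ln\ln N}{\ln N}\Big)\cD_N^\pm(b).
\label{T2}
\end{equation}
\textit{Hence $\cN_N$ equals $\sum_n\cD_N^\pm(b_n)$ up to the same factor, whatever the sequence $b_n$.}

Proof: The main task is to show that, for $|\zeta|<1$,
\begin{equation}
\cD_N^{\max}\leq\cD_N^\pm+3\epsilon,\qquad\epsilon=\delta\sqrt y\,e^{y},
\label{key}
\end{equation}
where $\delta=N^{-1/3}$ and $y=3x/(1-\zeta^2)$. We may assume $y\leq3N^{1/3}$, since otherwise $\epsilon>1$.

(i) \textit{A norm estimate.} Define $E_0=(1+z\sigma^3)/2$ and $E_a=b\sigma^a/2$ for $a=1,2,3$. These operators are orthogonal in the inner product $\tr(E_0^{-1/2}A^\dagger E_0^{-1/2}B)$, which underlies a quantum $\chi^2$ divergence \cite{chi}. The norm of $E_0$ is 1. The other three have squared norm at most $b^2/(1-z^2)\leq y/(3N)$.

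For a string $\mathbf a\in\{0,1,2,3\}^{N'}$ with $N'\leq N$, let $E_{\mathbf a}=\bigotimes_iE_{a_i}$. Its weight is the number of nonzero entries, and at most $(3N)^k/k!$ strings have weight $k$. H\"older's inequality gives $\|X\|_1\leq\|\Omega^{-1/4}X\Omega^{-1/4}\|_2$ for $\Omega=E_0^{\otimes N'}$. Thus, for real coefficients,
\begin{equation}
\Big\|\sum_{\mathbf a}c_{\mathbf a}E_{\mathbf a}\Big\|_1^2\leq\sum_k\frac{y^k}{k!}\,C_k ,
\label{norm}
\end{equation}
where $C_k$ is the average of $c_{\mathbf a}^2$ over the strings of weight $k$, and $C_k=0$ for $k>N'$. If $C_k\leq k^2\delta^2$ for all $k$, the right side is at most $\delta^2y(1+y)e^y\leq\epsilon^2$. For random coefficients the same implication holds in expectation.

The coefficient of $E_{\mathbf a}$ in $\Lambda_b^{\otimes N}\rho$ is the expectation in $\rho$ of the corresponding Pauli string, multiplied by a factor $b\leq1$ for each entry equal to 3.

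(ii) \textit{Removal of entanglement.} We show that every $\rho$ has a separable counterpart whose output differs by at most $2\epsilon$ in trace norm. The idea of weakening correlations by measuring a random subset is due to Raghavendra and Tan and to Brand\~ao and Harrow \cite{BH}.

Put the qubits in uniformly random order. Let $P_t$ be a Pauli operator on the $t$th qubit, with its axis chosen uniformly and independently. Choose $m$ uniformly from $\{0,\ldots,L-1\}$, where $L=\lceil N^{2/3}\rceil$, and measure $P_1,\ldots,P_m$. Call the resulting conditional state $\rho'$, and let $\pi$ be the product of its one-qubit marginals. The separable counterpart is $\E\pi$.

After averaging over outcomes, the measurements either preserve or erase the expectation of a Pauli string. For weight $k$, erasure has probability at most $k(L-1)/N\leq k\delta$. By (i),
\begin{equation}
\|\Lambda_b^{\otimes N}(\rho-\E\rho')\|_1\leq\epsilon .
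\label{dist}
\end{equation}

The measured qubits form a common tensor factor of $\rho'$ and $\pi$, so we compare these states on the other $N-m$ qubits. Write $\langle\cdot\rangle_m$ and $\Cov_m$ for expectations and covariances after $m$ measurements, and put $A_l=P_NP_{N-1}\cdots P_{N-l+1}$. For $m\leq N-k$, given the record of these measurements, $A_k$ is a uniformly random string of weight $k$ on the unmeasured qubits. Telescoping gives
\begin{equation}
\Big|\langle A_k\rangle_m-\prod_{l=0}^{k-1}\langle P_{N-l}\rangle_m\Big|\leq\sum_{l=1}^{k-1}|\Cov_m(A_l,P_{N-l})| .
\label{tele}
\end{equation}
By symmetry, $\Cov_m(A_l,P_{N-l})$ has the same distribution as $\Cov_m(A_l,P_{m+1})$.

Now fix all the operators $P_t$. The sequence $\langle A_l\rangle_m$, $0\leq m\leq N-l$, is a martingale bounded by 1. The covariance $\Cov_m(A_l,P_{m+1})$ is the conditional mean of the next increment times the next outcome $\pm1$. Its square is therefore at most the conditional variance of that increment. Martingale increments are orthogonal, so
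\begin{equation}
\sum_{m=0}^{N-l-1}\E\,\Cov_m(A_l,P_{m+1})^2\leq1 .
\end{equation}
Squaring Eq.~(\ref{tele}) and averaging over $m$ gives $\E C_k\leq k^2/L\leq k^2\delta^2$ for the difference between the outputs of $\rho'$ and $\pi$. By (i), $\E\|\Lambda_b^{\otimes N}(\rho'-\pi)\|_1\leq\epsilon$. Together with Eq.~(\ref{dist}), this proves the claim. By convexity, $\cD_N^{\max}$ exceeds the optimum over product pairs by at most $2\epsilon$.

(iii) \textit{Comparison of product pairs.} Take two product inputs. At a given site, write their Bloch vectors as $(\mathbf u,u_3)$ and $(\mathbf v,v_3)$, with $\mathbf u,\mathbf v$ equatorial. Put $p=b/\sqrt{1-\zeta^2}=\sqrt{y/(3N)}\leq\delta$.

Apply the following channel to $\rho_\pm$ at this site. First dephase and rotate about the 3 axis, so that the Bloch vectors become $(\pm b(\mathbf u-\mathbf v)/2,z)$. Then, with probability $p$, replace the qubit by the state with Bloch vector $(\sqrt{1-\zeta^2}\,(\mathbf u+\mathbf v)/2,z)$. The resulting coefficients of $E_1,E_2,E_3$ are
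\begin{equation*}
\Big(\frac{\mathbf u+\mathbf v}{2}\pm(1-p)\frac{\mathbf u-\mathbf v}{2},\;0\Big).
\end{equation*}
The actual outputs have the coefficients $(\mathbf u,bu_3)$ and $(\mathbf v,bv_3)$. All entries have modulus at most 1, and corresponding entries differ by at most $p$. In the tensor products, coefficients of weight $k$ thus differ by at most $k\delta$.

By (i), the two actual outputs are each within $\epsilon$ of the images of $\rho_\pm^{\otimes N}$ under one common channel. Their trace distance is at most $\cD_N^\pm+\epsilon$, which proves Eq.~(\ref{key}).

(iv) \textit{Uniformity.} Let $b>0$. Since $U_N\leq\min\{1,\sqrt x\}$, Eq.~(\ref{elem}) gives $\cD_N^{\max}/\cD_N^\pm\leq3$. It is therefore enough to treat large $N$. Put $\lambda=36\ln\ln N/\ln N$.

If $x\geq2\ln(1/\lambda)$, then $\cD_N^\pm\geq1-\lambda$. Suppose instead that $x<2\ln(1/\lambda)$, so that $b^2\leq\lambda$. If $1-\zeta^2\leq\lambda$, then $R=1-O(\lambda)$ and Theorem~1 applies. In the remaining case,
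\begin{equation*}
y\leq6\lambda^{-1}\ln(1/\lambda)\leq\tfrac16\ln N,\qquad y/x\leq3/\lambda .
\end{equation*}
Equations (\ref{elem}) and (\ref{key}) then give $\cD_N^{\max}/\cD_N^\pm=1+O(N^{-1/6}\sqrt{\ln N})$. In all three cases the ratio is $1+O(\lambda)$, with an absolute constant. $\blacksquare$

We now specialize to the resonant Lorentzian spectrum $J(\omega)=\gamma_0\Gamma^2/\{2\pi[(\omega-\omega_0)^2+\Gamma^2]\}$ with $\gamma_0>\Gamma/2$. Setting $\kappa=\sqrt{2\gamma_0\Gamma-\Gamma^2}$, one has \cite{book}
\begin{equation}
b(t)=e^{-\Gamma t/2}\Big(\cos\frac{\kappa t}{2}+\frac{\Gamma}{\kappa}\sin\frac{\kappa t}{2}\Big).
\end{equation}
The revivals peak at $t=2\pi n/\kappa$, and $b_n^2=e^{-nh}$ with $h=2\pi\Gamma/\kappa$.

To state the limit, let $\tau$ be the thermal state of an oscillator with Boltzmann ratio $(1-|\zeta|)/(1+|\zeta|)$. For $\zeta\neq0$ put $\alpha=\frac12\sqrt{x/|\zeta|}$, $V=e^{\alpha(a^\dagger-a)}$ and
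\begin{equation}
G_\zeta(x)=\cD(V\tau V^\dagger,V^\dagger\tau V).
\end{equation}
In particular, $G_{\pm1}(x)=\sqrt{1-e^{-x}}$. For $\zeta=0$ put $G_0(x)=\operatorname{erf}\sqrt{x/2}$.

Theorem 3: \textit{Fix $h$ and $\zeta$, and let $\ell=(\ln N)/h$. As $N\to\infty$,}
\begin{equation}
\cN_N=\frac{\kappa}{2\pi\Gamma}\ln N+\Psi_\zeta(\ell)+o(1),
\label{T3}
\end{equation}
\textit{where $\Psi_\zeta$ is the function of period 1 given by}
\begin{equation}
\Psi_\zeta(\ell)=\sum_{n\in\mathbb Z}\big[G_\zeta(e^{h(\ell-n)})-\mathbf 1_{n\leq\ell}\big]-(\ell-\lfloor\ell\rfloor).
\label{Psi}
\end{equation}

Proof: We first show that $\cD_N^\pm(b)\to G_\zeta(x)$ whenever $Nb^2\to x\in(0,\infty)$. For $\zeta=0$ the outputs commute and the sign of $S$ is an optimal test, so this is the central limit theorem. For $\zeta\neq0$ it is an instance of the local asymptotic normality of Gu\c{t}\u{a} and Kahn \cite{LAN}, whose argument we recall.

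The spin $j-m$ along the Bloch vector is a sum of $N$ independent variables $\pm\frac12$ with mean $R/2$. By Eq.~(\ref{spin}), $m$ has bounded mean. Hence $2j/N\to|\zeta|$ in probability. Identify the spin states along $(0,0,\zeta)$, counted from the top, with Fock states. If $2j/N\to|\zeta|$, the state with eigenvalues $w_m$ tends to $\tau$ in trace norm, and $\theta\sqrt{2j}/2\to\alpha$. The generators of the rotations by $\pm\theta$ then converge to $\pm\alpha(a^\dagger-a)$ on finite combinations of Fock states. These form a core, so the rotations converge strongly to $V$ and $V^\dagger$. Thus $\cD(\tau_j^+,\tau_j^-)\to G_\zeta(x)$, and averaging over $j$ gives the claim.

By Theorem~2, $\cD_N^{\max}$ has the same limit. Since this holds along every sequence with $Nb^2\to x$, both convergences are uniform for $x\in[1/T,T]$, for any $T>1$. The number of points $x_n=Nb_n^2=e^{h(\ell-n)}$ in this interval is bounded independently of $N$.

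All three quantities $\cD_N^\pm$, $\cD_N^{\max}$ and $G_\zeta$ lie between $1-e^{-x/2}$ and $\min\{1,\sqrt x\}$. The $x_n$ form a geometric sequence. Hence the differences between these quantities, summed over the $x_n$ outside $[1/T,T]$, tend to zero as $T\to\infty$, uniformly in $N$. Equation (\ref{sandwich}) now gives
\begin{equation*}
\cN_N=\sum_{n\geq1}G_\zeta(x_n)+o(1).
\end{equation*}
Add and subtract $\sum_{n\geq1}\mathbf 1_{n\leq\ell}=\lfloor\ell\rfloor$. The terms with $n\leq0$ in Eq.~(\ref{Psi}) sum to $o(1)$, which proves Eq.~(\ref{T3}). $\blacksquare$

The leading term counts the revivals with $Nb_n^2\geq1$ and does not depend on $\zeta$. The correction does depend on it. To see this, note that $G_0(x)^2$ is the standard Gaussian measure of a centered square of side $2\sqrt x$, while $G_{-1}(x)^2$ is that of its circumscribed disk. Therefore $\Psi_{-1}-\Psi_0$ is bounded below by a positive constant. A large register is thus strictly more non-Markovian at zero temperature than at infinite temperature, for the same $b(t)$. The independence of the reservoir state that holds for one qubit \cite{Consiglio} does not extend to many independent copies.

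We next ask how far the product pair is from optimal at fixed $N$. For the bosonic vacuum and weak revivals, the leading correction can be found exactly.

Theorem 4: \textit{Let $\zeta=-1$ and fix $N\geq2$. As $b\to0$,}
\begin{gather}
\cD_N^{\max}(b)=\sqrt N\,(b-c_Nb^3)+O(b^4),\label{T4}\\
c_N=\frac{N-1}{4}\Big(1+\frac{3}{8N}+\frac{5}{8N-6}\Big).\notag
\end{gather}
\textit{The maximum over pairs of separable states has the same form, with $c_N$ replaced by the larger constant}
\begin{equation}
c_N'=c_N+\frac{N+3}{32N(4N-3)} .
\end{equation}

Proof: By convexity we may take pure inputs $\psi,\phi$, and product inputs in the separable case. Put $\Delta=|\psi\rangle\langle\psi|-|\phi\rangle\langle\phi|$, $Y=\Lambda_b^{\otimes N}\Delta$ and $n_i=\sigma_i^+\sigma_i^-$. Let $|I\rangle$ be the state in which the qubits in the set $I$ are excited, and let $\sigma_I^\pm=\prod_{i\in I}\sigma_i^\pm$. Equation (\ref{map}) gives
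\begin{equation}
\langle I|Y|J\rangle=b^{|I|+|J|}\tr\Big[\Delta\,\sigma_J^+\sigma_I^-\prod_{i\notin I\cup J}(1-b^2n_i)\Big].
\label{blocks}
\end{equation}
We write $Y_{kl}$ for the block between $k$ and $l$ excitations, and $u$ for the vector $Y_{10}$.

(i) \textit{Location of the optimum.} By local phase rotations we may assume that $v_i=\tr(\Delta\sigma_i^-)\geq0$ for all $i$. Let $Z=\prod_i(1-2n_i)$ and $\phi'=Z\phi$. Then $v_i=1-f_i$, where $f_i\in[0,1]$ is the sum of the probabilities of finding qubit $i$ in $|-\rangle$ for $\psi$ and for $\phi'$. Write $f=\sum_if_i=f_\psi+f_{\phi'}$.

Up to phases, both $\psi$ and $\phi'$ are within $O(\sqrt f)$ of $|+\rangle^{\otimes N}$. At $f=0$ we have $Z\Delta Z=-\Delta$, so the blocks with even $k+l$ vanish there. Equation (\ref{blocks}) and $\tr Y=0$ then show that every block other than $Y_{10}$ and $Y_{01}$ is $O(b^2\sqrt f+b^3)$. Moreover, $u=bv+O(b^3)$ and $|v|^2\leq N-f$. Hence
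\begin{equation*}
\tfrac12\|Y\|_1\leq b\sqrt{N-f}+O(b^2\sqrt f+b^3).
\end{equation*}
By Theorem~1, the optimum in either class is at least $\sqrt Nb-O(b^3)$. This forces $f=O(b^2)$, which we assume from now on.

(ii) \textit{Expansion of the trace norm.} Equation (\ref{blocks}) gives $u_i=b(1-f_i)-\frac12(N-1)b^3+O(b^4)$, and so
\begin{equation}
|u|=\sqrt Nb-\frac{bf}{\sqrt N}-\frac{\sqrt N(N-1)}{2}b^3+O(b^4).
\label{u}
\end{equation}
The operator formed by $Y_{10}$ and $Y_{01}$ has eigenvalues $\pm|u|$ and 0. The rest of $Y$ is $O(b^3)$, and to first order it shifts the two nonzero eigenvalues equally. Let $\Pi$ project onto the orthogonal complement of $|\emptyset\rangle$ and $u$. Degenerate perturbation theory, with a gap of order $b$, gives
\begin{equation}
\tfrac12\|Y\|_1=|u|+\tfrac12\|\Pi Y\Pi\|_1+O(b^5).
\label{pert}
\end{equation}

In the one-excitation space, $\Pi=Q+O(b^2)$, where $Q_{ij}=\delta_{ij}-1/N$. Up to $O(b^4)$, only $Y_{11}=b^2M$, $Y_{21}=b^3W$ and $Y_{12}=Y_{21}^\dagger$ contribute to $\Pi Y\Pi$. Here $M_{ij}=\tr(\Delta\sigma_j^+\sigma_i^-)$, and $W$ may be evaluated at $f=0$. Its entry $W_{\{i,j\},k}$ is $\frac12$ if $k\in\{i,j\}$ and $\frac14$ otherwise. For $q=Qq$ this gives $(Wq)_{\{i,j\}}=(q_i+q_j)/4$, whence
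\begin{equation*}
QW^\dagger WQ=\frac{N-2}{16}\,Q .
\end{equation*}
Let $m_1,\ldots,m_{N-1}$ be the eigenvalues of $QMQ$ on the range of $Q$. The leading part of $\Pi Y\Pi$ splits into blocks of size at most 2, one for each $m_l$. Therefore
\begin{equation}
\tfrac12\|\Pi Y\Pi\|_1=\frac{b^3}{4}\sum_{l=1}^{N-1}\sqrt{N-2+\frac{4m_l^2}{b^2}}+O(b^4).
\label{rest}
\end{equation}

(iii) \textit{A bound on $M$.} We claim that
\begin{equation}
\|QMQ\|_2\leq\sqrt{Kf}+O(f),
\label{K}
\end{equation}
with $K=(4N-3)/(2N)$ in general and $K=2(N-1)/N$ for product pairs.

Take a Hermitian $B=QBQ$ with $\tr B^2=1$, and put $O_B=\sum_{ij}B_{ij}\sigma_i^+\sigma_j^-$. Since $O_B$ commutes with $Z$, we have $\tr(BM)=\langle O_B\rangle_\psi-\langle O_B\rangle_{\phi'}$. Let $|I)$ be the state with $|-\rangle$ on $I$ and $|+\rangle$ elsewhere. The rows and columns of $B$ sum to zero, which gives
\begin{equation*}
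O_B|\emptyset)=\frac{\tr B}{4}|\emptyset)-\frac12\sum_iB_{ii}|i)-\frac12\sum_{i<j}\operatorname{Re}B_{ij}\,|ij).
\end{equation*}
Write $\psi=\sum_Ia_I|I)$ with $a_\emptyset>0$. Up to $O(f)$,
\begin{equation*}
\frac{\tr B}{4}-\langle O_B\rangle_\psi=\sum_iB_{ii}\operatorname{Re}a_i+\sum_{i<j}\operatorname{Re}B_{ij}\operatorname{Re}a_{ij}.
\end{equation*}
We have $f_\psi\geq\sum_i|a_i|^2+2\sum_{i<j}|a_{ij}|^2$. By the Cauchy--Schwarz inequality, the square of the right side above is at most $f_\psi(1+3d)/4$, where $d=\sum_iB_{ii}^2$. For a product state $a_{ij}=O(f)$, so the second sum can be dropped and the bound becomes $f_\psi d$.

To bound $d$, let $B_0$ be the diagonal part of $B$. Then $d=\tr(BQB_0Q)\leq\|QB_0Q\|_2$, and
\begin{equation*}
\|QB_0Q\|_2^2=\sum_{ij}B_{ii}B_{jj}Q_{ij}^2\leq(1-1/N)\,d ,
\end{equation*}
because $\sum_jQ_{ij}^2=1-1/N$. Hence $d\leq1-1/N$. The same estimates hold for $\phi'$, and $\sqrt{f_\psi}+\sqrt{f_{\phi'}}\leq\sqrt{2f}$. Maximizing over $B$ proves Eq.~(\ref{K}).

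(iv) \textit{Optimization.} Define $\xi\geq0$ by $\xi^2=N-2+4Kf/[(N-1)b^2]$. By concavity and Eq.~(\ref{K}), the sum in Eq.~(\ref{rest}) is at most $(N-1)\xi+O(b)$. Equations (\ref{u}) and (\ref{pert}) give
\begin{multline}
\tfrac12\|Y\|_1\leq\sqrt Nb+O(b^4)\\
-\frac{N-1}{4}\Big[2\sqrt N-\xi+\frac{\xi^2-N+2}{K\sqrt N}\Big]b^3 .
\label{opt}
\end{multline}
The bracket is smallest at $\xi=K\sqrt N/2$, which exceeds $\sqrt{N-2}$ for both values of $K$. The coefficient of $-\sqrt Nb^3$ is then
\begin{equation*}
\frac{N-1}{4}\Big(2-\frac K4-\frac{N-2}{KN}\Big).
\end{equation*}
This equals $c_N$ for the first value of $K$ and $c_N'$ for the second.

To attain the bound, take $\psi=\chi_s$ and $\phi=Z\chi_{-s}$, where
\begin{equation}
\chi_s\propto|\emptyset)+s\sum_i|i)-\frac{s}{2(N-1)}\sum_{i<j}|ij).
\label{chi}
\end{equation}
Permutation symmetry makes all $m_l$ equal. With $B\propto Q$, every inequality in (iii) is an equality to leading order. The choice
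\begin{equation*}
s=\frac{(N-1)\sqrt{8N+9}}{4(4N-3)\sqrt N}\,b
\end{equation*}
gives the optimal $\xi$ up to $O(b^2)$. In the separable case, take $\chi_s\propto(|+\rangle+s|-\rangle)^{\otimes N}$ and again choose $s\propto b$ to give the optimal $\xi$. $\blacksquare$

For the Lorentzian spectrum, $b_n=\beta^n$ with $\beta=e^{-\pi\Gamma/\kappa}$. Theorem~4 then yields, as $\beta\to0$,
\begin{equation}
\cN_N=\sqrt N\,\big[\beta+\beta^2+(1-c_N)\beta^3\big]+O(\beta^4).
\label{weak}
\end{equation}
The upper bound follows from Eq.~(\ref{sandwich}). For the lower bound, use the pair (\ref{chi}) adapted to the first revival. At the $n$th revival, $n\geq2$, its trace distance is at least $|u|=\sqrt N\beta^n+O(\beta^{n+2})$. The same argument gives Eq.~(\ref{weak}) with $c_N'$ for separable pairs. For small $\beta$, every optimal pair therefore contains an entangled state. For two qubits, the coefficient of $\sqrt2\beta^3$ is $37/64$. Separable pairs reach $36/64$, and the pair of Ref.~\cite{XYF} gives $32/64$.

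The latter pair also fails to be optimal when the revivals are large. Consider the two states
\begin{equation*}
\frac{\cos\vartheta\,|gg\rangle+\sin\vartheta\,|ee\rangle}{\sqrt2}\pm\frac{|ge\rangle+|eg\rangle}{2},
\end{equation*}
which are $|{++}\rangle$ and $|{--}\rangle$ at $\vartheta=\pi/4$. By Eq.~(\ref{blocks}), the difference of their outputs only connects $|ge\rangle+|eg\rangle$ with the span of $|gg\rangle$ and $|ee\rangle$. The trace distance is
\begin{equation}
b\sqrt{[\cos\vartheta+(1-b^2)\sin\vartheta]^2+b^4\sin^2\vartheta}.
\end{equation}
Its derivative at $\vartheta=\pi/4$ is $-b^3(1-b^2)/\sqrt{1+(1-b^2)^2}$, which is negative for all $0<b<1$. If $\sum_nb_n<\infty$, the sum over revivals can be differentiated term by term. A slightly smaller $\vartheta$ then increases the sum whenever some $b_n$ lies in $(0,1)$.

In an experiment, Eq.~(\ref{pop}) requires only the population record of one qubit prepared in $|e\rangle$, provided that the reservoirs are known to be independent and identical. No entangled state has to be prepared, and no many-qubit tomography is needed. For $\zeta\neq-1$, the quantity $b^2$ is the difference between the excited-state populations for the preparations $|e\rangle$ and $|g\rangle$. At a zero of $b(t)$ both populations equal $(1+\zeta)/2$, which fixes $\zeta$. The distance $\cD_N^\pm$ then follows from the spin decomposition, using matrices of size at most $N+1$.

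In summary, we have solved the optimization in the trace-distance measure for $N$ independently damped qubits in two limits. For large $N$, one product pair is asymptotically optimal at every reservoir polarization. For fixed $N$ and weak revivals in the vacuum, the optimum is entangled and is given by Eq.~(\ref{weak}). Outside these limits we have two-sided bounds, and the exact value remains open. We do not claim that the rate in Theorem~2 is sharp. If the minima of $|b(t)|$ do not vanish, Eqs.~(\ref{T1}), (\ref{T2}) and (\ref{T4}) and the upper bounds on $\cN_N$ remain valid, but Eq.~(\ref{NN}) no longer applies.

\end{document}
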